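\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\title{Optimal weak measurement-based estimation of Gaussian states
from finite ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the optimal way to estimate a one-mode Gaussian state from $N$
copies when its displacement, squeezing and temperature are unknown and its
energy is unbounded. The scheme measures the spread of the ensemble weakly
and then measures the conjugate variable sharply. For every $N\ge4$, any
other measurement, collective or adaptive, is matched or beaten in
worst-case error by a scheme of this kind, at all temperatures at once. This
holds for the quantum relative entropy, for the relative entropy of Wigner
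functions, and for the photon number left after the estimate is undone. We
obtain the optimal meter state, the optimal strength and the resulting error
explicitly. We also find the exact optimal photon-number error for pure
states of $k$ modes. It is strictly below that of the covariant measurement
used in sample-optimal Gaussian tomography, and it is finite from $k+3$
copies onwards instead of $2k+4$.
\end{abstract}
\maketitle

\section{Introduction}
A measurement that reveals one property of a quantum system disturbs the
conjugate property. When only a few copies of a state are available, one must
therefore decide how strongly each property should be probed. Das and
Arvind~\cite{DA} studied this question for Gaussian states squeezed along $q$
or $p$. They measured one quadrature of each copy weakly and the other
projectively, and their simulations for $6$ to $20$ copies showed that an
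intermediate strength can outperform projective measurements alone. Kumar and
Arvind~\cite{KA} later showed that the best such sequence performs exactly as
heterodyne detection does. These comparisons involve a few Gaussian
measurements, and do not say what the best use of $N$ copies is.

Exact optima at finite $N$ are known when part of the state is given or is of
no interest. Displacement estimation at known covariance is a textbook
case~\cite{YL,Holevo}. Hayashi~\cite{Hayashi} treated displaced thermal states
asymptotically, by collecting the displacement in one mode and counting
photons in the others. Lahiry~\cite{Lahiry} showed that this count is optimal
at finite $N$ for the temperature of an unsqueezed state. For pure states
there are maximum-likelihood measurements of a real squeezing and
displacement~\cite{CDS}, and fidelity benchmarks for specified
priors~\cite{CA}.

For completely unknown Gaussian states, recent work has determined the number
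of copies up to constant factors. Adaptive Gaussian measurements reduce the
dependence on the energy to a double logarithm~\cite{BMEM}, but cannot remove
it~\cite{CGYZ}. Non-Gaussian measurements do remove it~\cite{CGYZ,CFG,Rubin},
and $\Theta(k^2/\epsilon^2)$ copies are necessary and sufficient to learn $k$
modes to trace distance $\epsilon$~\cite{CFG}. The collective protocols of
Refs.~\cite{CGYZ,CFG} are built on one measurement, whose elements are
proportional to tensor powers of centered pure Gaussian states. We call it the
\emph{coherent-state measurement}. Rates with unspecified constants do not
identify the best measurement for a small ensemble.

Here we solve the finite-ensemble problem exactly for all five parameters of a
one-mode Gaussian state. Weak measurement turns out to be optimal among all
measurements, provided it is applied to a collective variable and the meter is
prepared in a particular non-Gaussian state (Theorem~\ref{main}). The optimal
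strength, which Ref.~\cite{DA} had to locate numerically for its scheme, is
given by a formula. We also solve the problem for pure states of any number of
modes (Theorem~\ref{multi}). In both cases the coherent-state measurement is
strictly suboptimal.

The method has a classical precedent. James and Stein~\cite{JS} found the
minimax estimator of a covariance matrix by requiring symmetry only under
triangular matrices, and we use the corresponding subgroup of Gaussian
unitaries. The reduction to symmetric measurements is the quantum Hunt--Stein
argument~\cite{Bogomolov,KH}. The decomposition of the ensemble under rotations
of the copies is standard~\cite{KV,CFG}, and squeezing-invariant measurements
have been used for testing~\cite{Tsuda}. Our meter states are the affine
coherent states of wavelet theory~\cite{AK}. The new steps are the exact
evaluation of the error of every symmetric measurement, at every temperature
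for one mode, and its exact minimization.

Section~\ref{tools} sets up the states and the measures of error.
Section~\ref{weak} analyzes the weak measurement. Section~\ref{tomo} gives the
scheme, proves its optimality and evaluates its performance.
Section~\ref{modes} treats several modes, and Section~\ref{conc} concludes.

\section{Gaussian states}
\label{tools}
\subsection{Parameters and measures of error}
We set $[\hat q,\hat p]=i$ and $H_0=(\hat q^2+\hat p^2)/2$. For
$g=(y,x,q_0,p_0)$ with $y>0$, define
\begin{equation}
(U_g\psi)(q)=y^{1/4}e^{ip_0q+ix(q-q_0)^2/2}\,\psi\big(\sqrt y\,(q-q_0)\big).
\end{equation}
Up to phases, these unitaries form a solvable group $G$. Let $\tau_{\bar n}$ be
the thermal state with mean photon number $\bar n\ge0$, and put
$\nu=\bar n+\frac12$. Every Gaussian state can be written uniquely as
\begin{equation}
\rho_{g,\bar n}=U_g\tau_{\bar n}U_g^\dagger,\qquad\text{with variance matrix}
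\quad \nu\begin{pmatrix}1/y&x/y\\x/y&y+x^2/y\end{pmatrix}.
\end{equation}
The states of Ref.~\cite{DA} are those with $x=0$.

An \emph{estimator} is any positive operator valued measure (POVM) on $N$
copies whose outcome is a pair $(\tilde g,\tilde n)$. This covers adaptive,
collective and randomized strategies. If we undo the estimated squeezing and
displacement on a fresh copy, the number of photons left is
\begin{equation}
u=\mathrm{Tr}\big[U_{\tilde g}^\dagger\rho_{g,\bar n}U_{\tilde g}H_0\big]-\tfrac12 .
\end{equation}
It depends on $g$ and $\tilde g$ only through $g^{-1}\tilde g$. When $g$ is the
identity and $\tilde g=(y,x,\tilde q,\tilde p)$,
\begin{equation}
u=\nu c+\frac12\Big[y\tilde q^2+\frac{(\tilde p-x\tilde q)^2}{y}\Big]-\frac12,
\qquad c=\frac12\Big(y+\frac{1+x^2}{y}\Big)\ge1 .
\label{u}
\end{equation}
The two variable terms are the errors in the shape and in the center of the
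Wigner function. Unlike the Euclidean distances of Ref.~\cite{DA}, they are
measured in units set by the state, so that a worst case over all squeezings is
meaningful.

We treat three losses, all of the form
\begin{equation}
L=\Phi(\tilde n)+\Phi'(\tilde n)(u-\tilde n)-\Phi(\bar n).
\label{loss}
\end{equation}
\begin{itemize}
\item[(i)] For $\Phi(n)=(n+1)\ln(n+1)-n\ln n$, $L$ is the quantum relative
entropy $D(\rho_{g,\bar n}\Vert\rho_{\tilde g,\tilde n})$, with
$\infty\cdot0=0$ at $\tilde n=0$.
\item[(ii)] For $\Phi(n)=\ln(n+\frac12)$, $L$ is the relative entropy of the
true Wigner function with respect to the estimated one.
\item[(iii)] For $\Phi(n)=n$, $L=u-\bar n$ is the excess photon number, and
$\tilde n$ is not needed. For pure states it bounds the infidelity from above.
\end{itemize}
Each $\Phi$ is increasing and concave, so $L\ge\Phi(u)-\Phi(\bar n)$. With
$b=\Phi'(\tilde n)$ we can also write
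\begin{equation}
L=bu+\varphi(b)-\Phi(\bar n),\qquad\varphi(b)=\max_{n\ge0}[\Phi(n)-bn],
\label{legendre}
\end{equation}
where $\varphi$ is convex and bounded below. The worst-case risk of an
estimator at a given temperature is
\begin{equation}
r(\bar n)=\sup_{g\in G}\E_{g,\bar n}L .
\end{equation}

\subsection{The ensemble in collective variables}
A beam splitter network turns $N\ge3$ copies into one sum mode and $N-1$
difference modes. The sum mode carries the displacement $\sqrt N(q_0,p_0)$ and
the difference modes carry none. All of them have the same $y,x,\bar n$. The
\emph{spread} of the ensemble is
\begin{equation}
t=\tfrac12\big(q_1^2+\dots+q_{N-1}^2\big),
\end{equation}
where the $q_j$ are the positions of the difference modes.

Write their wave functions as sums of terms $t^{-(N-3)/4}f(t)Y_\ell$, with
$Y_\ell$ in the space $\mathcal Y_\ell$ of spherical harmonics of degree
$\ell$. Then
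$L^2(\R^{N-1})=\bigoplus_\ell L^2(\R_+,dt)\otimes\mathcal Y_\ell$. The group
acts trivially on $\mathcal Y_\ell$, and on the radial factor by
$f(t)\mapsto\sqrt y\,e^{ixt}f(yt)$. In sector $\ell$ the total oscillator
energy is
\begin{equation}
-\partial_t\,t\,\partial_t+t+\frac{a^2}{t},\qquad a=a_\ell=\frac{N-3+2\ell}{4}.
\label{radial}
\end{equation}
Its normalized eigenfunctions are
$f_m\propto t^ae^{-t}L_m^{(2a)}(2t)$, $m\ge0$, with eigenvalues $2a+1+2m$ and
photon numbers $\ell+2m$.

For $a>0$ we shall need
\begin{equation}
\int\frac{f_m^2}{t}\,dt=\frac1a,\qquad\int f_mf_m'\,dt=0,\qquad
\int t\,(f_m^2+f_m'^2)\,dt=a+1+2m .
\label{moments}
\end{equation}
For the first, use $L_m^{(2a)}=\sum_{j\le m}L_j^{(2a-1)}$, orthogonality, and
$\sum_{j\le m}\Gamma(j+2a)/j!=\Gamma(m+2a+1)/(2a\,m!)$. The second holds since
$f_m(0)=0$. The third follows from the first and the eigenvalue
of~(\ref{radial}). The first integral does not depend on $m$, and this is what
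makes the problem solvable at all temperatures.

Put $\zeta=\bar n/(\bar n+1)$. In the thermal state, $\ell$ and $m$ are
independent and the state on $\mathcal Y_\ell$ is maximally mixed. The variable
$m$ is geometric with ratio $\zeta^2$, so its mean is
\begin{equation}
\bar m=\frac{\bar n^2}{2\nu}.
\end{equation}
The law of $\ell$ is
$P_{\bar n}(\ell)=\dim\mathcal Y_\ell\;\zeta^\ell(1-\zeta)^{N-1}/(1-\zeta^2)$.
For $N\ge4$ we have
$\dim\mathcal Y_\ell=\frac{4a_\ell}{N-3}\binom{\ell+N-4}{\ell}$, and so
\begin{equation}
P_{\bar n}(\ell)=\frac{2a_\ell}{(N-3)\nu}\,Q(\ell),\qquad
Q(\ell)=\binom{\ell+N-4}{\ell}\zeta^\ell(1-\zeta)^{N-3}.
\label{PQ}
\end{equation}
Here $Q$ is a negative binomial distribution.

\section{Weak measurements on Gaussian ensembles}
\label{weak}
Consider a meter with pointer position $\ln s$ and wave function $\eta(s)$,
normalized by $\int|\eta|^2ds/s=1$. We couple it to the spread through the von
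Neumann unitary $\exp(i\ln t\;\hat p_{\rm meter})$. If the pointer then reads
$\ln y$, the radial wave function becomes $\eta(yt)f(t)$. A broad $\eta$ gives
a weak measurement and a narrow one gives a strong measurement.

We next reuse the ensemble for a sharp measurement of the variable $x$
conjugate to $t$. By this we mean the POVM defined by the Fourier transform on
the half-line. The pair $(y,x)$ has density $|A_\eta|^2$ with respect to
$dx\,dy/y$, where
\begin{equation}
A_\eta(y,x)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-ixt}\,\eta(yt)f(t)\,dt .
\label{amp}
\end{equation}
Plancherel's theorem shows that this density is normalized. We take $(y,x)$ as
the estimate of the squeezing. Its quality depends on the meter through two
numbers,
\begin{equation}
\alpha=\int_0^\infty\big(|\eta'|^2+|\eta|^2\big)\,ds,\qquad
\beta=\int_0^\infty\frac{|\eta|^2}{s^2}\,ds ,
\end{equation}
where $\alpha=\infty$ if $\eta$ is not locally absolutely continuous.

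\begin{lemma}
\label{meter}
Let $f=f_m$ with $a>0$. Then
\begin{equation}
\E c\ge\frac12\Big[\frac{\alpha}{a}+(a+1+2m)\beta\Big].
\label{Ec}
\end{equation}
If $\alpha$ and $\beta$ are finite, then for every $\mu>0$
\begin{equation}
\alpha+\big(\mu^2-\tfrac14\big)\beta\ge2\mu+1 .
\label{ur}
\end{equation}
The normalized meter state
\begin{equation}
\eta_\mu(s)\propto s^{\mu+1/2}e^{-s}
\label{etamu}
\end{equation}
has $\beta=1/\mu$ and $\alpha=(\mu+\frac12)^2/\mu$, and gives equality in both
relations.
\end{lemma}

\begin{proof}
Substituting $s=yt$ gives
\begin{equation}
\E y=\int|\eta|^2ds\int\frac{f^2}{t}\,dt,\qquad \E y^{-1}=\beta\int tf^2dt .
\label{Ey}
\end{equation}
Suppose that $\E(x^2/y)$ is finite. Then for almost every $y$ the function
$\eta(yt)f(t)$, extended by zero to $t<0$, lies in $H^1(\R)$. Hence $\eta$ is
locally absolutely continuous, and Plancherel's theorem gives
\begin{align}
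\E\frac{x^2}{y}&=\int\frac{dy}{y^2}\int dt\,
\big|\partial_t[\eta(yt)f(t)]\big|^2\nonumber\\
&=\int\frac{ds}{s}\int dt\,\Big[\frac st|\eta'|^2f^2
+2\,\mathrm{Re}(\bar\eta\eta')ff'+\frac ts|\eta|^2f'^2\Big].
\end{align}
We integrate over $t$ using~(\ref{moments}) and add~(\ref{Ey}). This
gives~(\ref{Ec}) with equality whenever the $H^1$ condition holds, as it does
for $\eta_\mu$.

If $\alpha$ and $\beta$ are finite, then $\eta(0)=0$ and
$|\eta(s)|^2\le s\int_0^s|\eta'|^2=o(s)$ as $s\to0$. Integration by parts
therefore produces no boundary terms, and with $\lambda=\mu+\frac12$,
\begin{equation}
0\le\int_0^\infty\Big|\eta'+\eta-\frac{\lambda}{s}\eta\Big|^2ds
=\alpha+\lambda(\lambda-1)\beta-2\lambda .
\end{equation}
This is~(\ref{ur}), with equality only for $\eta_\mu$. Finally,
$|\eta_\mu|^2ds/s$ is a gamma distribution of shape $2\mu+1$ and rate $2$, so
$\beta=1/\mu$. Equality in~(\ref{ur}) then gives $\alpha$.
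\end{proof}

The parameter $\mu$ is the \emph{strength} of the measurement: for large $\mu$
the pointer variance is about $1/(2\mu)$. Averaging over $m$, the meter
$\eta_\mu$ gives
\begin{equation}
c_\ell(\mu)=\frac{\mu^2+\mu+(a+\frac12)^2+2a\bar m}{2a\mu}.
\label{cl}
\end{equation}
This diverges as $\mu\to0$, where the reading is useless. It also diverges as
$\mu\to\infty$, where back action destroys $x$.

It remains to measure the sum mode. Given $(y,x)$ and a unit vector $\chi$, we
use the phase-space POVM whose elements are the projectors onto
$U_{(y,x,\sqrt N\tilde q,\sqrt N\tilde p)}\chi$. The law of
$\sqrt N(\tilde q,\tilde p)$ is the convolution of the Wigner function of
$\tau_{\bar n}$ with the reflected Wigner function of $U_{(y,x,0,0)}\chi$.
Second moments therefore add, and
\begin{equation}
\frac12\,\E\Big[y\tilde q^2+\frac{(\tilde p-x\tilde q)^2}{y}\,\Big|\,y,x\Big]
=\frac{\nu c+\langle\chi|H_0|\chi\rangle}{N}\ge\frac{\nu c+\frac12}{N}.
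\label{disp}
\end{equation}
Equality holds when $\chi$ is the vacuum. With this choice and the meter
$\eta_\mu$, the mean of $u$ in sector $\ell$ is
\begin{equation}
u_\ell(\mu,\bar n)=\frac{N+1}{N}\,\nu\,c_\ell(\mu)-\frac{N-1}{2N}\ \ge\ \frac1N .
\label{ul}
\end{equation}

\section{Estimation of Gaussian states using weak measurements}
\label{tomo}
\subsection{The prescription}
A scheme is specified by strengths $\mu_\ell>0$ and numbers $n_\ell\ge0$, one
pair for each $\ell$.
\begin{enumerate}
\item Form the sum and difference modes, and measure $\ell$ projectively. Set
$\tilde n=n_\ell$.
\item Measure the spread $t$ weakly with the meter $\eta_{\mu_\ell}$, obtaining
$y$.
\item Measure its conjugate sharply, obtaining $x$.
\item Undo the squeezing $(y,x)$ on the sum mode and heterodyne it. Transform
the reading back and divide by $\sqrt N$ to obtain $(\tilde q,\tilde p)$.
\end{enumerate}
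The last step can be done by the sequence of Ref.~\cite{DA}: a weak measurement
of $q$ with pointer variance $\frac12$, followed by a projective measurement of
$p$.

Applying $U_g$ to every copy leaves the law of $\ell$ unchanged and sends the
outcome $\tilde g$ to $g\tilde g$. A POVM with this property is called
\emph{covariant}. The risk of the scheme is therefore the same for every
displacement and squeezing, and equals
\begin{equation}
r_{\mu,n}(\bar n)=\sum_\ell P_{\bar n}(\ell)\Big\{\Phi(n_\ell)
+\Phi'(n_\ell)\big[u_\ell(\mu_\ell,\bar n)-n_\ell\big]\Big\}-\Phi(\bar n).
\label{risk}
\end{equation}

\subsection{Optimality of the scheme}
\begin{theorem}
\label{main}
Fix one of the losses {\rm(i)--(iii)} and any estimator on $N$ copies, with
worst-case risk $r(\bar n)$. If $N\ge4$, there are $\mu_\ell$ and $n_\ell$ such
that
\begin{equation}
r_{\mu,n}(\bar n)\le r(\bar n)\qquad\text{for all }\bar n\ge0 .
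\end{equation}
If $N\le3$, then $r(\bar n)=\infty$ for all $\bar n\ge0$.
\end{theorem}

We use the following published result~\cite{DM,CDT}. Let $\pi$ be an
irreducible unitary representation of a second countable locally compact group,
square integrable modulo a closed central subgroup. Let $dg$ be the left Haar
measure on the quotient. There is a unique positive injective self-adjoint
operator $C$ with
$\int|\langle\pi(g)Cv|\psi\rangle|^2dg=\|v\|^2\|\psi\|^2$. For a unit vector
$v$, the density $|\langle\pi(g)Cv|\psi\rangle|^2$ defines a covariant POVM on
the quotient, by continuity in $v$ if $v$ is outside the domain of $C$. Every
covariant POVM on the quotient is a countable mixture of these.

We apply it to $\mathcal H=L^2(\R)\otimes L^2(\R_+,dt)$, the sum mode together
with the radial factor, and to $G$ extended by phases. The representation is
irreducible. Indeed, an operator commuting with the displacements acts on the
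radial factor alone. If it commutes with all $e^{ixt}$ it is a function of $t$,
and if it also commutes with dilations it is constant.

\begin{lemma}
\label{cov}
Measure the sector-$\ell$ state of $\tau_{\bar n}^{\otimes N}$ with a covariant
POVM on $G$ acting on $\mathcal H$. Either $\E u=\infty$ for all $\bar n$, or
there is a $\mu>0$ with $\E u\ge u_\ell(\mu,\bar n)$ for all $\bar n$. If
$a_\ell=0$, the first alternative holds.
\end{lemma}

\begin{proof}
The left Haar measure is $d\tilde q\,d\tilde p\,dx\,dy/y^2$. The radial matrix
coefficient of a vector $\bar\eta$ is $\sqrt{2\pi y}\,A_\eta(y,x)$. By the
normalization of~(\ref{amp}), $C$ is a constant times multiplication by
$\sqrt t$. Thus the POVM is a mixture of measurements of the kind described in
Section~\ref{weak}, except that $\chi$ and $\eta$ may be entangled.

Take one component, with Schmidt weights $p_j$ and Schmidt vectors $\chi_j$ and
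$\eta_j$. For a given $f_m$ and outcome $(y,x)$, the sum mode is measured with
the unnormalized vector $\sum_j\sqrt{p_j}\,\overline{A_{\eta_j}(y,x)}\,\chi_j$.
Its squared norm is $\sum_jp_j|A_{\eta_j}|^2$, which is therefore the density
of $(y,x)$. The bound~(\ref{disp}) applies to the normalized vector, so
\begin{equation}
\E u\ge\frac{N+1}{N}\,\nu\,\E c-\frac{N-1}{2N}.
\label{ulower}
\end{equation}
Here $\E c$ is computed for a mixture of meter states, and this mixture does
not depend on $\bar n$.

If $a=0$, then $f_0\propto e^{-t}$ and~(\ref{Ey}) gives $\E y=\infty$. The
value $m=0$ has positive probability at every temperature, so $\E u=\infty$.

If $a>0$, let $\alpha$ and $\beta$ be the averages over the mixture. If either
is infinite, then so is $\E u$, by~(\ref{Ec}). Otherwise choose $\mu=1/\beta$.
The inequality~(\ref{ur}) is linear, so it holds for the averages, and it gives
$\alpha\ge(\mu+\frac12)^2/\mu$. By~(\ref{Ec}), $\E c\ge c_\ell(\mu)$ for every
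$\bar n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
An estimator on fewer than three copies is also an estimator on three, so we
may take $N\ge3$. We may also assume that $r(\bar n)$ is finite for some
$\bar n$.

\emph{Reduction to a covariant estimator.} The outcome space is
$G\times[0,\infty)$, or $G$ alone for loss (iii). For each true state, $L$ is
nonnegative and lower semicontinuous. It tends to infinity as the outcome
leaves compact sets, by~(\ref{u}), by $L\ge\Phi(u)-\Phi(\bar n)$ and
by~(\ref{legendre}). Add a point at infinity with loss $\infty$.

POVMs on this compact space are the positive unital maps from continuous
functions to bounded operators. They form a convex set that is compact in the
pointwise weak operator topology. Each risk $\E_{g,\bar n}L$ is a supremum of
continuous affine functions on this set. Hence the POVMs with
$\E_{g,\bar n}L\le r(\bar n)$ for all $g$ and $\bar n$ form a nonempty compact
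convex set.

Since the loss is invariant, $G$ acts on this set by the affine homeomorphisms
that send $\Pi(\cdot)$ to
$U_g^{\otimes N}\Pi(g^{-1}\cdot)U_g^{\dagger\otimes N}$. As $G$ is solvable,
the Markov--Kakutani theorem, applied along its derived series, gives a fixed
point $\Pi$. This is a covariant POVM whose risk is at most $r(\bar n)$ at
every temperature.

\emph{Reduction to one sector.} The ensemble is block diagonal in $\ell$ and
maximally mixed on $\mathcal Y_\ell$. We may therefore compress $\Pi$ to each
sector and average it over $\mathcal Y_\ell$. This gives covariant POVMs
$\Pi_\ell$ on $\mathcal H$. We need only consider sectors that have positive
probability at some $\bar n$ with $r(\bar n)<\infty$. The sector $\ell=0$ is
always one of them.

By irreducibility, $\Pi_\ell$ assigns a multiple of the identity to each
$G$-invariant set of outcomes. So the point at infinity has weight zero, and
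the law of $\tilde n$ in sector $\ell$ does not depend on the state. For a
positive function $h(\tilde n)$ with finite mean,
\begin{equation}
\frac1{\E h}\int h(\tilde n)\,\Pi_\ell(\,\cdot\,,d\tilde n)
\label{weighted}
\end{equation}
is then a covariant POVM on $G$, to which Lemma~\ref{cov} applies.

\emph{Comparison.} By~(\ref{legendre}), $\E(bu)$ is finite in the sector at
some temperature. First take $h=\min(b,J)$ with $J>0$. For $N=3$ and $\ell=0$,
Lemma~\ref{cov} gives $\E(hu)=\infty$, a contradiction. This proves the last
assertion of the theorem.

For $N\ge4$, Lemma~\ref{cov} and~(\ref{ul}) give $\E(bu)\ge\E h/N$. Letting
$J\to\infty$ shows that $\E b$ is finite. We can therefore take $h=b$, and
obtain a $\mu_\ell$ with
\begin{equation}
\E(bu)\ge(\E b)\,u_\ell(\mu_\ell,\bar n)\qquad\text{for all }\bar n .
\end{equation}
Choose $n_\ell$ with $\Phi'(n_\ell)=\E b$. Jensen's inequality gives
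$\E\varphi(b)\ge\varphi(\E b)$. By~(\ref{legendre}), the scheme with
$(\mu_\ell,n_\ell)$ does at least as well as $\Pi_\ell$ at every temperature.
Summing over $\ell$ completes the proof.
\end{proof}

\subsection{Performance of the scheme}
Theorem~\ref{main} reduces the search over all measurements to the choice of
two numbers per sector. This choice can be made explicitly.

\begin{corollary}
\label{exact}
Let $N\ge4$, and let $w$ be any probability distribution of $\bar n$ with
bounded support. Put $P_w(\ell)=\int P_{\bar n}(\ell)\,dw$, and let
$\langle\cdot\rangle_\ell$ denote the posterior mean given $\ell$. Then, over
all estimators,
\begin{equation}
\min\int r(\bar n)\,dw=\sum_\ell P_w(\ell)\,\Phi(u_\ell^*)-\int\Phi\,dw ,
\label{value}
\end{equation}
where
\begin{equation}
\mu_\ell^*=\sqrt{\Big(a_\ell+\frac12\Big)^2
+a_\ell\frac{\langle\bar n^2\rangle_\ell}{\langle\nu\rangle_\ell}},\qquad
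u_\ell^*=\frac{N+1}{N}\,\langle\nu\rangle_\ell\,
\frac{2\mu_\ell^*+1}{2a_\ell}-\frac{N-1}{2N}.
\label{optimal}
\end{equation}
The minimum is attained by $\mu_\ell=\mu_\ell^*$ and $n_\ell=u_\ell^*$.
\end{corollary}

\begin{proof}
Average~(\ref{risk}) over $w$. Since $2\nu\bar m=\bar n^2$,
Eq.~(\ref{cl}) gives
$\langle\nu c_\ell(\mu)\rangle_\ell
=\langle\nu\rangle_\ell(\mu+1+\mu_\ell^{*2}/\mu)/(2a_\ell)$, which is least at
$\mu=\mu_\ell^*$. By concavity, $\Phi(n)+\Phi'(n)(u-n)\ge\Phi(u)$, with
equality at $n=u$.
\end{proof}

Taking $w$ to be a point mass gives the exact minimax risk at a known
temperature. For pure states only $\ell=0$ occurs, and
\begin{equation}
\mu^*=\frac{N-1}{4},\qquad u^*=\frac{3N-1}{N(N-3)} .
\label{pure}
\end{equation}
Knowing the temperature helps very little, as the following bounds show.

\begin{corollary}
Let $N\ge5$, and consider the scheme with $\mu_\ell=a_\ell+\frac12$ and
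$n_\ell=\ell/(N-3)$, which uses no prior information.

{\rm(a)} Let $r_0(\bar n)$ be its excess photon number, and let $r^*(\bar n)$
be the minimax value for known temperature. Then
\begin{equation}
\frac{N-5}{N-4}\,\Delta\le r^*(\bar n)\le r_0(\bar n)\le\Delta,\qquad
\Delta=\frac{\bar n+1}{N}+\frac{2(N+1)(\bar n+1)^2}{N(N-3)(2\bar n+1)} .
\end{equation}

{\rm(b)} The minimax relative entropy $R_N$ of the Wigner function, over all
Gaussian states, satisfies
\begin{equation}
\ln\Big(1+\frac{6N-2}{N(N-3)}\Big)\le R_N\le\frac{6N-4}{N(N-4)},
\end{equation}
and the scheme meets the upper bound. In particular $R_N=6/N+O(N^{-2})$.
\end{corollary}

\begin{proof}
The binomial series gives
\begin{equation}
\E_Qa_\ell=\frac{(N-3)\nu}{2},\qquad
\E_Q\frac1{\ell+N-4}=\frac1{(\bar n+1)(N-4)}.
\label{nb}
\end{equation}
We also have $1+\bar m=(\bar n+1)^2/(2\bar n+1)$. For the stated scheme,
Eq.~(\ref{cl}) reads
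\begin{equation}
c_\ell=1+\frac1a+\frac{\bar m}{a+\frac12}\le1+\frac{1+\bar m}{a}.
\label{blind}
\end{equation}

(a) By~(\ref{PQ}), $\nu\,\E c\le\nu+2(1+\bar m)/(N-3)$. Inserting this
in~(\ref{ul}) gives $r_0\le\Delta$. For the optimal scheme, (\ref{PQ}) gives
$\nu\,\E c=\E_Q(2\mu_\ell^*+1)/(N-3)$. Since
$\mu_\ell^{*2}=(a+\frac12+\bar m)^2-\bar m(1+\bar m)$ and
$\mu_\ell^*\ge a+\frac12$,
\begin{equation}
a+\tfrac12+\bar m-\mu_\ell^*\le\frac{\bar m(1+\bar m)}{2a+1}
\le\frac{2\bar m(1+\bar m)}{\ell+N-4}.
\end{equation}
By~(\ref{nb}) and $2\bar m\le\bar n$, the $Q$-mean of the right side is at most
$(1+\bar m)/(N-4)$. Hence
$\nu\,\E c\ge\nu+\frac{N-5}{N-4}\cdot\frac{2(1+\bar m)}{N-3}$, which gives the
lower bound.

(b) The lower bound is~(\ref{value}) for pure states. For the upper bound put
$\tilde\nu=n_\ell+\frac12$, so that
$L=\ln(\tilde\nu/\nu)+(u+\frac12)/\tilde\nu-1$ and
$P_{\bar n}=Q\tilde\nu/\nu$. Let $\theta=\bar n/\nu\in[0,1)$.
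Equations~(\ref{ul}), (\ref{nb}) and~(\ref{blind}), with
$4a\ge\ell+N-4$, give
\begin{equation}
\E\frac{u+\frac12}{\tilde\nu}=\frac{\E_Q(u_\ell+\frac12)}{\nu}
\le\frac{N+1}{N}\Big(1+\frac{4-2\theta}{N-4}\Big)+\frac{1-\theta}{N}.
\end{equation}
Since $\E\ell\le(N-1)\bar n$, we also have
$\E\ln(\tilde\nu/\nu)\le\E\tilde\nu/\nu-1\le2\theta/(N-3)$. The sum of the two
bounds decreases with $\theta$. Its value at $\theta=0$, minus one, is
$(6N-4)/[N(N-4)]$.
\end{proof}

We now compare with earlier schemes. In that of Ref.~\cite{DA}, every momentum
reading carries meter noise of fixed size. So $\tilde p-p_0$ is Gaussian, with
a variance bounded below independently of the state. When the state and the
estimate both have $x=0$,
\begin{equation}
u+\tfrac12\ge\tfrac12\big[\tilde y(\Delta q)^2+(\tilde p-p_0)^2/\tilde y\big]
\ge\Delta q\,|\tilde p-p_0| .
\end{equation}
All three risks of that scheme therefore diverge as $\Delta q\to\infty$, for
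every $N$ and every meter width. Ours do not depend on the squeezing at all.

The coherent-state measurement on the difference modes has the meter
$\eta\propto f_0$. It is thus the member $\mu=a-\frac12$ of our family, whereas
the optimum for pure states is $\mu=a+\frac12$. Even when followed by the
optimal step~4, it gives $\E u=3(N-1)/[N(N-5)]$ for pure states, and
$\E u=\infty$ for $N\le5$. Table~\ref{tab} lists the values, including the
ensemble sizes of Ref.~\cite{DA}. The choice $\mu=a-\frac12$ is suboptimal at
every temperature, because $c_\ell(\mu)$ is strictly decreasing for
$\mu\le a+\frac12$.

\begin{table}[h]
\caption{Exact worst-case mean residual photon number for a pure one-mode
state.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$N$ & 4 & 6 & 8 & 10 & 20\\ \hline
Optimum, Eq.~(\ref{pure}) & $11/4$ & $17/18$ & $23/40$ & $29/70$ & $59/340$\\
Coherent-state measurement & $\infty$ & $5/2$ & $7/8$ & $27/50$ & $19/100$
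\end{tabular}
\end{ruledtabular}
\end{table}

\section{Pure states of several modes}
\label{modes}
A pure Gaussian state of $k$ modes is a displacement of
$\exp[-q^T(Y-iX)q/2]$. Here $X$ is real symmetric and $Y=B^TB$, with $B$ in the
group $\mathcal T$ of lower triangular matrices with positive diagonal. The
maps $\psi(q)\mapsto(\det B)^{1/2}e^{iq^TXq/2}\psi(Bq)$ and the displacements
again form a solvable group, which produces each such state exactly once from
the vacuum. The loss $u$ is the total photon number left after the estimated
group element is undone.

\begin{theorem}
\label{multi}
If $N\le k+2$, every estimator has $\sup\E u=\infty$, where the supremum is
over pure Gaussian states. If $N\ge k+3$, define $z_k,z_{k-1},\dots,z_1$
successively as the positive roots of
\begin{equation}
(N-j-1)(N-j-2)\,z_j^2=(N-j)\,z_j+\sum_{i>j}z_i .
\label{rec}
\end{equation}
Then, over all estimators,
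\begin{equation}
\min\,\sup\,\E u=\frac{(N+1)(N-2)}{N}\sum_{j=1}^kz_j-k
\ \le\ \frac kN+\frac{N+1}{N}\,\frac{k(k+1)}{N-k-2}.
\label{multivalue}
\end{equation}
The coherent-state measurement on the difference modes, followed by the best
measurement of the sum modes, gives the last expression with $N-k-2$ replaced
by $N-2k-3$. It gives $\infty$ if $N\le2k+3$.
\end{theorem}

\begin{proof}
As before, it suffices to treat $N\ge k+2$.

\emph{Reduction to a meter.} The spread is now the matrix
$S=\frac12\sum_{j<N}q_jq_j^T=TT^T$, with $T\in\mathcal T$. The difference modes
lie in the rotation-invariant subspace, which is $L^2(dS)$ over the positive
matrices. The vacuum is
\begin{equation}
f(S)\propto(\det S)^ae^{-\tr S},\qquad a=\frac{N-k-2}{4}.
\end{equation}
The group acts by
$f(S)\mapsto(\det B)^{(k+1)/2}e^{i\tr XS}f(BSB^T)$. Together with the sum modes
this action is irreducible, by the argument given for one mode. Let $dB$ denote
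the right Haar measure $\prod_jB_{jj}^{-(k-j+1)}\prod_{i\ge j}dB_{ij}$ on
$\mathcal T$. The left Haar measure for $(B,X)$ is $dX\,dB/(\det B)^{k+1}$.

The matrix coefficients therefore describe a weak measurement with outcome $B$
and Kraus operator $\eta(BT)$, where $\int|\eta(W)|^2dW=1$. It is followed by
the Fourier transform from $S$ to $X$. Plancherel's theorem again shows that
$C$ is a multiplication operator, and that unit vectors $v$ correspond to
normalized meters. The fixed-point argument and the proof of~(\ref{ulower})
apply unchanged, now with $\langle\chi|H_0|\chi\rangle\ge k/2$. They show that
\begin{equation}
\inf\,\sup\,\E u=\frac{N+1}{4N}\inf_\eta\mathcal Q[\eta]-\frac{k(N-1)}{2N},
\qquad
\mathcal Q[\eta]=\E\tr\big(Y+Y^{-1}+XY^{-1}X\big).
\label{reduce}
\end{equation}

The matrices $W=BT$ and $T$ are independent, and $W$ has density $|\eta|^2$. By
Bartlett's decomposition~\cite{Muirhead}, the entries of $T$ are independent,
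$4T_{jj}^2$ is $\chi^2_{N-j}$, and $2T_{ij}$ is standard normal for $i>j$. If
$N=k+2$, then $\tr Y\ge W_{kk}^2/T_{kk}^2$ has infinite mean, which proves the
first assertion.

For $N\ge k+3$, the matrices $D=\E\,T^{-1}T^{-T}$ and $E=\E\,T^TT$ are diagonal
by sign symmetry, with
\begin{equation}
D_j=\frac{4(N-2)}{(N-j-1)(N-j-2)},\qquad E_j=\frac{N+k-2j}{4},\qquad
\tr D=\frac ka .
\end{equation}
Indeed, $D_1+\dots+D_j=4j/(N-j-2)$ is the mean trace of the inverse of the
leading $j\times j$ block of the Wishart matrix $S$.

\emph{The error as a quadratic form.} Define a symmetric matrix of derivatives
by
\begin{equation}
(\Gamma_{ij}\eta)(W)=\frac12\frac{d}{d\epsilon}
\eta\big(W(1+\epsilon e_{ij})\big)\Big|_{\epsilon=0},\qquad i\ge j,
\end{equation}
where $e_{ij}$ is a matrix unit. Put $F=\Gamma\eta+a\eta I$ and
$K=(W^TW)^{-1}$. The symmetric gradient in $S$ satisfies
$\partial_S\,\eta(BT)=T^{-T}(\Gamma\eta)T^{-1}$, and hence
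\begin{equation}
B^{-T}\partial_S(\eta f)=f\,W^{-T}\big(FT^{-1}-\eta T^T\big).
\label{grad}
\end{equation}
By Plancherel's theorem, $\E\tr XY^{-1}X$ is the squared $L^2$ norm
of~(\ref{grad}). Also $\tr Y=\|WT^{-1}\|^2$ and $\tr Y^{-1}=\|TW^{-1}\|^2$ in
the Hilbert--Schmidt norm. Real and imaginary parts of $\eta$ contribute
separately, so we take $\eta$ real. Averaging over $T$ gives, for compactly
supported $\eta\in H^1$,
\begin{equation}
\mathcal Q[\eta]=\int\Big\{\eta^2\big[\tr DK^{-1}+2\tr EK\big]
-2\eta\tr FK+\tr FDFK\Big\}dW .
\label{form}
\end{equation}

\emph{Completing the square.} Choose $\Lambda=\mathrm{diag}(\lambda_j)$, and
put $\kappa=D\Lambda$ and $J=F-\eta(\Lambda-K^{-1})$. Then $J=0$ for
\begin{equation}
\eta_\Lambda(W)\propto e^{-\tr W^TW}\prod_jW_{jj}^{2(\lambda_j-a)} .
\end{equation}
Expanding $\tr JDJK$ turns the integrand of~(\ref{form}) into
\begin{equation}
\tr JDJK+2\eta\tr F\big[(\kappa-I)K-D\big]
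+\eta^2\big[2\tr EK-\tr\kappa\Lambda K+2\tr\kappa\big].
\end{equation}
Now $2\eta F=\Gamma(\eta^2)+2a\eta^2I$. Each $\Gamma_{ij}$ can be integrated by
parts, because $dW$ is right invariant. From the definition of $K$ we have
$\Gamma_{jj}K_{jj}=-K_{jj}$, and $\Gamma_{ij}K_{ij}=-K_{jj}/2$ for $i>j$.
Therefore $\int\tr[\Gamma(\eta^2)D]\,dW=0$, and
\begin{equation}
\int\tr\big[\Gamma(\eta^2)(\kappa-I)K\big]dW=\int\eta^2\sum_j
\Big[\kappa_j-1+\frac12\sum_{i>j}(\kappa_i+\kappa_j-2)\Big]K_{jj}\,dW .
\end{equation}
Collecting terms, we find for normalized $\eta$
\begin{align}
\mathcal Q[\eta]&=2\tr\kappa-2k
+\int\Big\{\tr JDJK+\eta^2\sum_jV_jK_{jj}\Big\}dW,\label{sos}\\
V_j&=\frac12\Big[(N-j)\kappa_j+\sum_{i>j}\kappa_i\Big]-\frac{\kappa_j^2}{D_j}.
\end{align}

The choice $\kappa_j=2(N-2)z_j$ makes every $V_j$ vanish, by~(\ref{rec}). Since
$\tr JDJK\ge0$, we obtain $\mathcal Q\ge2\tr\kappa-2k$. For this choice
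$\lambda_j\ge(N-j)/2$. Under $\eta_\Lambda^2\,dW$ the entries of $W$ are then
independent, and the density of $W_{jj}$ vanishes at zero to order at least
$N-j+1\ge4$. So $\eta_\Lambda$ is normalizable and $\E\tr K<\infty$.

\emph{Removing the restriction on the support.} Take smooth compactly supported
cutoffs $\xi_R\uparrow1$ with $|\Gamma\xi_R|\le1/R$. They can be built from the
distance function of a left-invariant metric on $\mathcal T$. If
$\mathcal Q[\eta]$ is finite, then $\eta$ is locally in $H^1$ and
$\int\eta^2\tr K\,dW<\infty$. Multiplying $\eta$ by $\xi_R$ adds
to~(\ref{grad}) a term whose squared norm is $O(R^{-2})\int\eta^2\tr K\,dW$.
Hence $\mathcal Q[\xi_R\eta]\to\mathcal Q[\eta]$, and the lower bound holds for
every meter.

Conversely, $\xi_R\eta_\Lambda$ has $J=\eta_\Lambda\Gamma\xi_R$, so its
$J$-term tends to zero. By Fatou's lemma, $\eta_\Lambda$ has finite
$\mathcal Q$ and attains the bound. Inserting
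$\inf\mathcal Q=2\tr\kappa-2k$ in~(\ref{reduce}) gives the equality
in~(\ref{multivalue}).

\emph{The two comparisons.} Now take all $\lambda_j$ equal to $\lambda$, and
$\eta=\eta_\Lambda$. Then $4W^TW$ is a standard Wishart matrix with
$4(\lambda-a)$ degrees of freedom. So $\E K=I/(\lambda-\frac{N-1}{4})$ if
$\lambda>\frac{N-1}{4}$, and otherwise $\mathcal Q$ is infinite. We also have
$\sum_jV_j=(k/a)\lambda(\frac{N-1}{2}-\lambda)$. Equation~(\ref{sos}), extended
by the same cutoffs, becomes
\begin{equation}
\mathcal Q=\frac ka\,\frac{\lambda^2}{\lambda-(N-1)/4}-2k .
\end{equation}
The choice $\lambda=(N-1)/2$ gives the inequality in~(\ref{multivalue}). The
coherent-state measurement has $\eta(W)\propto f(WW^T)$, that is $\lambda=2a$,
and this gives its stated value.
\end{proof}

For $k=1$ the theorem reproduces~(\ref{pure}). For every $k$ and $N\ge k+3$, a
weak measurement of the spread matrix followed by a sharp measurement of its
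conjugate is optimal. The bound in~(\ref{multivalue}) needs only half as many
copies, up to an additive constant, to become finite as the coherent-state
measurement does.

\section{Concluding remarks}
\label{conc}
We have determined the smallest worst-case error with which a one-mode Gaussian
state can be estimated from a finite ensemble. The idea of Ref.~\cite{DA}, to
measure weakly and then reuse the state, gives the optimum over all
measurements once it is applied to the spread of the whole ensemble. The best
strength is given by Eq.~(\ref{optimal}) at every ensemble size and
temperature, and four copies are necessary and sufficient for a finite risk.
The same construction is optimal for pure states of any number of modes.

The scheme is collective and non-Gaussian, and we have not addressed its
optical implementation. Some non-Gaussian element is unavoidable if the number
of copies is to be independent of the energy~\cite{CGYZ}. Our optimality
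statements concern the worst case over displacement and squeezing, for the
losses in Eq.~(\ref{loss}). We do not claim exact optimality in trace distance,
or when the direction of squeezing is known in advance. The exact optimum for
mixed states of several modes remains open.

\begin{thebibliography}{99}
\bibitem{DA} D. Das and Arvind, \emph{Weak measurement-based state estimation
of Gaussian states of one-variable quantum systems}, arXiv:1601.01936.
\bibitem{KA} C. Kumar and Arvind, \emph{Estimation of Wigner distribution of
single mode Gaussian states: a comparative study}, arXiv:2109.13674.
\bibitem{YL} H. P. Yuen and M. Lax, IEEE Trans. Inf. Theory \textbf{19}, 740
(1973).
\bibitem{Holevo} A. S. Holevo, \emph{Probabilistic and Statistical Aspects of
Quantum Theory} (North-Holland, 1982).
\bibitem{Hayashi} M. Hayashi, \emph{Asymptotic quantum estimation theory for
the displaced thermal states family}, arXiv:quant-ph/9809002.
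\bibitem{Lahiry} S. Lahiry, \emph{Classical sufficiency in quantum statistical
experiments}, arXiv:2609.29348.
\bibitem{CDS} G. Chiribella, G. M. D'Ariano and M. F. Sacchi, \emph{Joint
estimation of real squeezing and displacement}, arXiv:quant-ph/0511203.
\bibitem{CA} G. Chiribella and G. Adesso, \emph{Quantum benchmarks for pure
single-mode Gaussian states}, arXiv:1308.2146.
\bibitem{BMEM} L. Bittel, F. A. Mele, J. Eisert and A. A. Mele,
\emph{Energy-independent tomography of Gaussian states}, arXiv:2508.14979.
\bibitem{CGYZ} S. Chen, W. Gong, Q. Ye and Z. Zhang, \emph{The log log jam in
Gaussian state tomography}, arXiv:2607.12983.
\bibitem{CFG} S. Chen, M. Fanizza, F. Girardi, L. Lami, F. A. Mele, M. Walter
and F. Witteveen, \emph{Optimal tomography of bosonic and fermionic Gaussian
states}, arXiv:2607.11847.
\bibitem{Rubin} R. Rubin, \emph{Sample complexity of learning fermionic and
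bosonic Gaussian states with single-copy and entangled measurements},
arXiv:2611.13428.
\bibitem{JS} W. James and C. Stein, in \emph{Proc. Fourth Berkeley Symp. Math.
Statist. Prob.}, Vol.~1, p.~361 (1961).
\bibitem{Bogomolov} N. A. Bogomolov, Theory Probab. Appl. \textbf{26}, 787
(1982).
\bibitem{KH} W. Kumagai and M. Hayashi, \emph{Quantum hypothesis testing for
quantum Gaussian states: quantum analogues of chi-square, t and F tests},
arXiv:1110.6255.
\bibitem{KV} M. Kashiwara and M. Vergne, Invent. Math. \textbf{44}, 1 (1978).
\bibitem{Tsuda} Y. Tsuda, \emph{A squeezing invariant measurement to test
displacement of quantum Gaussian states}, arXiv:1901.01345.
\bibitem{AK} E. W. Aslaksen and J. R. Klauder, J. Math. Phys. \textbf{10}, 2267
(1969).
\bibitem{DM} M. Duflo and C. C. Moore, J. Funct. Anal. \textbf{21}, 209 (1976).
\bibitem{CDT} G. Cassinelli, E. De Vito and A. Toigo, J. Math. Phys.
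\textbf{44}, 4768 (2003), arXiv:quant-ph/0302187, Proposition~1 and Theorem~2.
\bibitem{Muirhead} R. J. Muirhead, \emph{Aspects of Multivariate Statistical
Theory} (Wiley, 1982), Chap.~3.
\end{thebibliography}
\end{document}
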